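\documentclass{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{conjecture}{Vojta's conjecture}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\DeclareMathOperator{\abssep}{abs\,sep}

\begin{document}

\title{{\Large{\bf Absolute root separation for sparse polynomials}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known lower bound for the gap between distinct absolute values of roots of an integer polynomial is a power of the height whose exponent is cubic in the degree. We show that the true exponent is linear for polynomials with a bounded number of terms, provided that Vojta's conjecture holds. No conjecture is needed for algebraic families with one parameter, nor for trinomials. For trinomials of odd degree $d$ the exact exponent is $(d+1)/2$. Within the class of trinomials, this answers two questions of Bugeaud, Dujella, Fang, Pejkovi\'c and Salvy. In positive characteristic, by contrast, a cubic exponent occurs with sixteen terms.
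\end{abstract}

\section{Absolute separation and sparsity}

Let $P\in\Z[X]$ have degree $d$ and height $H$ (the largest absolute value of a coefficient). Its \emph{absolute separation}
\[
\abssep(P)=\min\bigl\{\,|\alpha|-|\beta| \;:\; P(\alpha)=P(\beta)=0,\ |\alpha|>|\beta|\,\bigr\}
\]
controls the precision needed to find the dominant terms of a linear recurrent sequence with characteristic polynomial $P$. The constants implied by $\gg$ and $\ll$ may depend on $d$, but not on the coefficients.

Lower bounds for $\abssep(P)$ were given in \cite{GS,DS}. The best one is due to Bugeaud, Dujella, Fang, Pejkovi\'c and Salvy \cite{BDFPS}. They proved $|\alpha|-|\beta|\gg H^{-e}$ with
\[
e=d-1,\qquad e=2(d-1)(d-2),\qquad e=(d-1)(d-2)(d-3)/2,
\]
according as two, one or none of the roots $\alpha,\beta$ are real. Their examples reach only the exponent $d+1$, for $3\le d\le 6$, and the earlier examples of \cite{BDPS} reach $d-1$ with five terms. The authors of \cite{BDFPS} suggest that the true exponent is linear in $d$. They also ask whether the gap between the two \emph{largest} absolute values behaves differently, and whether Koiran's separation bound for trinomials \cite{Koiran}, whose logarithm is polynomial in $\log d$ and $\log H$, extends to absolute values.

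We study these questions for \emph{$s$-nomials}, that is, polynomials with at most $s$ nonzero terms. The first result gives the order of growth of the exponent. It uses Vojta's conjecture for rational points, which is stated in Section~\ref{sec:vojta}.

\begin{theorem}\label{thm:linear}
For each $s\ge3$ there is a constant $C(s)$ with the following properties.
\begin{enumerate}
\item If Vojta's conjecture holds in dimensions less than $s$, then every $s$-nomial $P\in\Z[X]$ satisfies
\[
\abssep(P)\gg H^{-C(s)d}.
\]
Nonzero differences between real parts, or between imaginary parts, of roots of $P$ satisfy the same bound.
\item These bounds hold unconditionally for the $s$-nomials whose coefficient vectors lie on a given algebraic curve in $\PP^d$. The implied constant depends on the curve, but $C(s)$ does not.
\end{enumerate}
\end{theorem}

The examples in \cite{BDFPS,BDPS} all lie on lines. By part 2, no construction of that kind with boundedly many terms can give a superlinear exponent.

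The factor $d$ comes only from roots that are nearly multiple, or at which some term of $P$ is negligible. To make this precise, let $\vartheta=X\,\frac{d}{dX}$ and let $x\ne0$ be a root of $P$ of multiplicity $\mu$. Then $x$ is a simple root of $P_x=\vartheta^{\mu-1}P$, which is again an $s$-nomial. Write $P_x=\sum_j a_jX^{e_j}$ with all $a_j\neq0$, and put
\begin{equation}\label{eq:u}
u_j=\frac{a_jx^{e_j}}{xP_x'(x)},\qquad
\kappa(x)=\max_j\max\bigl(|u_j|,|u_j|^{-1}\bigr).
\end{equation}
Theorem~\ref{thm:linear} follows from an inequality of Liouville type whose exponent does not involve the degree.

\begin{theorem}\label{thm:free}
For all $s\ge2$ and $G\in\Z[X_1,\dots,X_r]$ there is a constant $C=C(s,G)$ with the following property. Assume Vojta's conjecture in dimensions less than $s$. If $x_1,\dots,x_r$ are nonzero roots of an $s$-nomial $P\in\Z[X]$ and $G(x_1,\dots,x_r)\neq0$, then
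\[
|G(x_1,\dots,x_r)|\gg\bigl(H\max_k\kappa(x_k)\bigr)^{-C},
\]
where the implied constant depends on $d$ and $G$. On a given curve in $\PP^d$ this holds unconditionally, with an implied constant that also depends on the curve.
\end{theorem}

For trinomials the absolute separation can be bounded unconditionally and explicitly. Let
\[
P=aX^d+bX^m+c\in\Z[X],\qquad abc\ne0,\quad 0<m<d,\quad \ell=d-m.
\]
If $\ell\neq m$, let $E$ be the larger of $(d+1)/m$, counted only if $m\nmid d$, and $(d-1)/\ell$, counted only if $\ell\nmid d$. At least one of the two is counted. If $\ell=m$, let $E=3$. Finally put
\[
\Lambda=m\log\frac{m|b|}{d|a|}+\ell\log\frac{\ell|b|}{d|c|}.
\]

\begin{theorem}\label{thm:tri}
For such a trinomial:
\begin{enumerate}
\item we have
\[
\abssep(P)\ge\min\left(\frac{H^{-E}}{108\,d^4},\ H^{-1/d}\sqrt{\frac{\Lambda}{d^3}}\,\right),
\]
where the second term is omitted if $\Lambda\le0$;
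\item if $\ell\nmid d$, the two largest distinct absolute values of roots differ by at least $H^{-(d-1)/\ell}/(108\,d^4)$.
\end{enumerate}
For all $d$ and $m$ with $\ell\ne m$, neither $E$ in part 1 nor $(d-1)/\ell$ in part 2 can be replaced by a smaller number, even if the constant factor is allowed to depend on $d$.
\end{theorem}

\begin{corollary}\label{cor}
If $d\ge3$ is odd, then $\abssep(P)\gg H^{-(d+1)/2}$ for all these trinomials, and this exponent is optimal.
\end{corollary}

In particular, the linear growth in Theorem~\ref{thm:linear} is the right one for every $s\ge3$. The two further questions of \cite{BDFPS} have the following answers for trinomials. Koiran's bound does \emph{not} extend to absolute values, and Theorem~\ref{thm:tri} shows that the loss is the factor $H^{-E}$ (Section~\ref{sec:sharp}). The largest absolute values \emph{do} behave differently: for $aX^d+bX^2+c$ with $d\ge5$ odd, the exact exponent is $(d+1)/2$ for the absolute separation and $(d-1)/(d-2)$ for the gap at the top.

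These results fall short of the general problem. They do not improve the cubic exponent for dense polynomials, and part 1 of Theorem~\ref{thm:linear} is conditional. Section~\ref{sec:charp} shows that a cubic exponent really occurs in positive characteristic, already for sparse polynomials.

Theorems~\ref{thm:linear} and~\ref{thm:free} are proved in Section~\ref{sec:general}, and the results on trinomials in Section~\ref{sec:tri}.

\section{General bounds from derivations}\label{sec:general}

When the coefficients of an $s$-nomial vary, the numbers $x$ and $u_j$ of \eqref{eq:u} satisfy a system of differential equations whose degree does not depend on the exponents. We first deduce a multiplicity estimate that is uniform in the exponents, and then transfer it to the integers.

The use of ideals stable under a derivation is classical in multiplicity estimates \cite{Nesterenko,Binyamini}. There, the bounds at singular points depend on an extra hypothesis on the trajectory. Here that hypothesis is replaced by the existence of a commuting frame of vector fields. The idea of arithmetic derivatives of controlled height appears in Vojta's work \cite{VojtaTaut}, and such derivatives are extracted from his conjecture in the recent preprint \cite{Torus}. Proposition~\ref{prop:vojta} is a variant of that construction, and we prove it in full.

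\subsection{A uniform multiplicity estimate}

An \emph{admissible system} of rank $n$ consists of fields $F\subset L$ of characteristic zero, a valuation $v:L^\times\to\R$, a function $h:F\to\R_{\ge0}$, and derivations $\delta_1,\dots,\delta_n$ of $L$ that preserve $F$, subject to the following conditions.
\begin{itemize}
\item[(A1)] The function $h$ vanishes on $\Q$. Both $h(f+g)$ and $h(fg)$ are at most $h(f)+h(g)$. For $f\ne0$ we have $h(1/f)=h(f)\ge|v(f)|$.
\item[(A2)] $h(\delta_if)\le3h(f)+2n$ for $f\in F$.
\item[(A3)] $v(\delta_ig)\ge v(g)-2n$ for $g\in L^\times$.
\item[(A4)] If $g\in L^\times$ and $v(g)>0$, then $v(\delta_ig)\le v(g)$ for some $i$.
\end{itemize}

\begin{proposition}\label{prop:mult}
For all $s$ and $G\in\Z[X_1,\dots,X_r]$ there is a constant $C_0$ with the following property. Take an admissible system of rank at most $s$. For $1\le k\le r$, let $P_k\in F[X]$ be an $s$-nomial whose coefficients satisfy $h\le1$, and let $x_k\in L^\times$ be a simple root of $P_k$. Define $u_{kj}$ from $P_k$ and $x_k$ as in \eqref{eq:u}, and put $\Delta=1+\max_{k,j}|v(u_{kj})|$. Then either $G(x_1,\dots,x_r)=0$ or
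\[
v\bigl(G(x_1,\dots,x_r)\bigr)\le C_0\Delta .
\]
\end{proposition}

\begin{proof}
\emph{The vector fields.} Consider first one polynomial $\sum_{j=1}^sa_jX^{e_j}$ with exactly $s\ge2$ terms. The ring
\[
\Q[X,U_1,\dots,U_s]\Big/\Bigl(\sum_jU_j,\ \sum_je_jU_j-1\Bigr)
\]
is a polynomial ring in $s-1$ variables. Put $Z_j=U_j\bigl(e_j-\sum_le_l^2U_l\bigr)$. The formulas
\[
\partial_jX=-U_jX,\qquad
\partial_jU_i=U_i\bigl(\mathbf 1_{i=j}-e_iU_j-Z_j\bigr)
\]
preserve the ideal of relations, so they define derivations $\partial_1,\dots,\partial_s$ of this ring. They satisfy
\begin{equation}\label{eq:frame}
\frac{\partial_jU_i}{U_i}-\frac{\partial_jU_1}{U_1}-(e_i-e_1)\frac{\partial_jX}{X}
=\mathbf 1_{i=j}-\mathbf 1_{j=1}.
\end{equation}
Hence $\partial_2,\dots,\partial_s$ form a basis of the tangent space at every point where $XU_1\cdots U_s\ne0$. The left side of \eqref{eq:frame} is $\partial_jc_i/c_i$, where $c_i=(U_i/U_1)X^{e_1-e_i}$. So $c_2,\dots,c_s$ form a transcendence basis of the fraction field, and every bracket $[\partial_j,\partial_l]$ kills them. Therefore the $\partial_j$ commute.

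Let $x\neq0$ be a simple root, let $\delta$ be a derivation, and put $\lambda_j=\delta a_j/a_j$. The point $\xi=(x,u_1,\dots,u_s)$ satisfies both linear relations. Differentiating $\sum a_jx^{e_j}=0$ and then the definition of $u_i$ gives
\[
\frac{\delta x}x=-\sum_j\lambda_ju_j,\qquad
\frac{\delta u_i}{u_i}=\lambda_i+e_i\frac{\delta x}x-\sum_le_lu_l\Bigl(\lambda_l+e_l\frac{\delta x}x\Bigr).
\]
In other words,
\begin{equation}\label{eq:ode}
\delta\bigl(f(\xi)\bigr)=\sum_j\lambda_j\,(\partial_jf)(\xi)\qquad\text{for } f\in\{X,U_1,\dots,U_s\}.
\end{equation}
With denominators cleared, all the identities that we shall use, including the commutation of the $\partial_j$, have degree bounded independently of the exponents.

\emph{Passage to the limit.} Suppose that the proposition is false. There is then a sequence of examples with $G(x_1,\dots,x_r)\neq0$ and $v(G(x_1,\dots,x_r))/\Delta\to\infty$. We may assume that the rank and the numbers of terms are constant. Let ${}^*F\subset{}^*L$ be the ultraproducts of the fields along a non-principal ultrafilter. Taking bounds and limits along the ultrafilter, put
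\begin{gather*}
K=\{f\in{}^*F: h(f)\text{ is bounded}\},\\
\cO=\{g\in{}^*L: v(g)/\Delta\text{ is bounded below}\},\qquad
\fm=\{g\in{}^*L: v(g)/\Delta\to+\infty\}.
\end{gather*}
Then $\cO$ is a valuation ring with maximal ideal $\fm$. By (A1), $K$ is a subfield of $\cO$. It contains the coefficients $a_{kj}$ and the ultrapower of $\Q$, hence also the exponents $e_{kj}$. By (A2) and (A3), each $\delta_i$ preserves $K$, $\cO$ and $\fm$. The $u_{kj}$ are units of $\cO$. So are the $x_k$: two terms of $P_k(x_k)$ have the same valuation, which gives $|v(x_k)|\le2$.

Let $\cA$ be the quotient of $K[X_k,U_{kj}]$ by the two linear relations for each $k$. It is a polynomial ring over $K$. As the identities above have bounded degree, they remain true in $\cA$. So $\cA$ carries commuting $K$-derivations $\partial_{kj}$, which span the tangent space wherever no coordinate vanishes. Let $\delta_i$ act on the coefficients of elements of $\cA$, and put
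\[
D_i=\delta_i+\sum_{k,j}\frac{\delta_ia_{kj}}{a_{kj}}\,\partial_{kj}.
\]
Since $\delta_i$ kills the exponents, $D_i$ is a derivation of $\cA$ that commutes with every $\partial_{kj}$. Evaluation at $\xi=(x_k,u_{kj})$ is a homomorphism $\cA\to\cO$, and \eqref{eq:ode} gives
\[
(D_if)(\xi)=\delta_i\bigl(f(\xi)\bigr)\qquad(f\in\cA).
\]
Thus the prime ideal $\fp=\{f\in\cA:f(\xi)\in\fm\}$ is stable under all $D_i$. It contains $G$, and it contains none of the coordinates.

\emph{The contradiction.} The local ring $R=\cA_\fp$ is regular, and evaluation at $\xi$ extends to $R\to\cO$. Let $\mathbf f=(f_1,\dots,f_p)$ be a regular system of parameters of $R$, written as a column. By the Jacobian criterion in characteristic zero, there are $p$ derivations $\partial$ among the $\partial_{kj}$ such that the matrix $J$ with columns $\partial\mathbf f$ is invertible over $R$.

Since $\fp$ is stable, $D_i\mathbf f=M_i\mathbf f$ for some matrix $M_i$ over $R$. Applying $\partial$, which commutes with $D_i$, gives
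\[
D_i\,\partial\mathbf f=M_i\,\partial\mathbf f+(\partial M_i)\mathbf f,
\qquad\text{so that}\qquad D_iJ\equiv M_iJ\pmod{\fp R}.
\]
The entries of $\mathbf g=J^{-1}\mathbf f$ also generate $\fp R$, and
\[
D_i\mathbf g=J^{-1}(M_iJ-D_iJ)\,\mathbf g=N_i\mathbf g,
\]
where $N_i$ has entries in $\fp R$. We have $\mathbf g(\xi)\ne0$, because $G\in\fp$ and $G(\xi)\ne0$. Let $\gamma$ be an entry of $\mathbf g(\xi)$ that divides the others in the valuation ring $\cO$. Then $\gamma\in\fm\setminus\{0\}$ and $\delta_i\gamma\in\fm\gamma$ for every $i$. For almost all examples of the sequence, this means that $\gamma\neq0$, $v(\gamma)>0$ and $v(\delta_i\gamma)>v(\gamma)$ for all $i$. This contradicts (A4).
\end{proof}

\subsection{Derivations from Vojta's inequality}\label{sec:vojta}

For a divisor $D$ on a smooth projective variety over $\Q$, let $h_D$ be an associated logarithmic height and $m_D$ the local height at the real place. We use the following case of \cite[Conjecture~3.4.3]{Vojta}.

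\begin{conjecture}
Let $Y$ be a smooth, projective, geometrically irreducible variety over $\Q$ with canonical divisor $K_Y$. Let $D$ be a normal crossings divisor on $Y$ (possibly zero), $A$ an ample divisor, and $\varepsilon>0$. Then
\[
m_D(y)+h_{K_Y}(y)\le\varepsilon\,h_A(y)+O(1)
\]
for all $y\in Y(\Q)$ outside a proper Zariski closed subset.
\end{conjecture}

For curves this is a theorem. It is Roth's theorem in genus 0, Siegel's approximation theorem in genus 1, and Faltings' theorem in higher genus (see \cite{Vojta} and \cite[Ch.~14]{BG}).

Take a sequence of distinct points $(a_{1,\nu}:\dots:a_{s,\nu})\in\PP^{s-1}(\Q)$ with coprime nonzero integer coordinates, and put $H_\nu=\max_j|a_{j,\nu}|$. Fix a non-principal ultrafilter on the indices $\nu$; limits and the words ``almost all'' refer to it. Inside the ultrapower of $\C$, let $F$ be the field generated by the classes of the ratios $a_{j,\nu}/a_{1,\nu}$, and let $L$ be its algebraic closure.

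The field $F$ lies in the ultrapower of $\Q$, so $\Q$ is algebraically closed in $F$. Its transcendence degree $n$ satisfies $1\le n<s$. Any smooth projective model $Y$ of $F$ has points $y_\nu\in Y(\Q)$, defined for almost all $\nu$, such that each $f\in F$ is the class of $(f(y_\nu))$. Almost all of them avoid any given proper closed subset.

Let $h_W$ denote the logarithmic Weil height on $\Q$. For $f\in F$ and $g\in L^\times$ put
\[
h(f)=\lim\frac{h_W(f_\nu)}{\log H_\nu},\qquad
v(g)=-\lim\frac{\log|g_\nu|}{\log H_\nu}.
\]
The first limit is finite because $f$ is a rational function of the coordinates. The second is then finite by Cauchy's bound for roots, and $v$ is a valuation. Choose a transcendence basis $t_1,\dots,t_n$ of $F$ among the generating ratios, and extend $\delta_i=t_i\,\partial/\partial t_i$ to $L$.

\begin{proposition}\label{prop:vojta}
If Vojta's conjecture holds in dimension $n$, these data form an admissible system of rank $n$.
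\end{proposition}

\begin{proof}
Condition (A1) follows from the elementary properties of $h_W$. For the other conditions, fix $g\in L^\times$ and let $Q$ be its monic minimal polynomial over $F$. By resolution of singularities, choose a smooth projective model $Y$ of $F$ and a simple normal crossings divisor $D$ on $Y$ such that:
\begin{itemize}
\item the $t_i$, and also $g$ if $g\in F$, are morphisms $Y\to\PP^1$;
\item $D$ contains the zeros and poles of the $t_i$, of the nonzero coefficients of $Q$, and of the discriminant of $Q$.
\end{itemize}
For ample $A$ we have $h_A(y_\nu)=O(\log H_\nu)$, since the ratios of the coordinates of a projective embedding belong to $F$. So for each divisor $0\le D'\le D$, the conjecture gives
\begin{equation}\label{eq:vojta}
m_{D'}(y_\nu)+h_{K_Y}(y_\nu)\le o(\log H_\nu).
\end{equation}
Let $D_0\le D$ be the reduced divisor formed by the zeros and poles of the $t_i$. Then
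\begin{equation}\label{eq:D0}
h_{D_0}(y_\nu)\le2\sum_ih_W(t_i(y_\nu))+O(1)\le2n\log H_\nu+O(1).
\end{equation}
The form $\omega=\bigwedge_idt_i/t_i$ is a nonzero section of $K_Y+D_0$. Let $\omega_i$ be the form obtained from it by replacing $dt_i/t_i$ with $dg/g$. We have
\begin{equation}\label{eq:dlog}
\frac{dg}g=\sum_i\frac{\delta_ig}g\,\frac{dt_i}{t_i},\qquad
\omega_i=\frac{\delta_ig}g\,\omega .
\end{equation}

\emph{Proof of (A2).} Suppose that $g\in F$, and let $D_1$ be the reduced divisor formed by the zeros and poles of $g$ and the $t_i$. Both $\omega_i$ and $\omega$ are sections of $K_Y+D_1$. Hence the height of their quotient at $y_\nu$ is at most $h_{K_Y+D_1}(y_\nu)+O(1)$. Use \eqref{eq:vojta} with $D'=0$ and bound $h_{D_1}$ as in \eqref{eq:D0}. This gives $h(\delta_ig/g)\le2h(g)+2n$, and (A2) follows.

\emph{Local form of $g$.} The points $y_\nu$ have a limit $y$ in the compact space $Y(\C)$. Take coordinates $z_1,\dots,z_n$ on a polydisc centred at $y$ in which $D$ is given by $z_1\cdots z_k=0$, with $k\ge0$. Outside $D$ the roots of $Q$ are distinct, nonzero and locally holomorphic. After a substitution $z_j=w_j^N$ for $j\le k$, they become single-valued meromorphic functions with no zeros or poles outside $w_1\cdots w_k=0$. Each of them is therefore a monomial in $w_1,\dots,w_k$ times a holomorphic unit.

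Lift the $y_\nu$ to this cover. For almost all $\nu$, the number $g_\nu$ is the value at $y_\nu$ of one and the same root
\[
z_1^{q_1}\cdots z_k^{q_k}\times\text{unit},\qquad q_j\in\Q.
\]
By implicit differentiation of $Q$, the derivatives of this root represent the $\delta_ig$. In the frame $dz_1/z_1,\dots,dz_k/z_k,dz_{k+1},\dots,dz_n$, the form $dg/g$ has bounded coefficients at $y_\nu$, and its first $k$ coefficients tend to $q_1,\dots,q_k$. The forms $dt_i/t_i$ also have bounded coefficients.

\emph{Proof of (A3).} Fix a continuous metric on $K_Y+D$ over $Y(\C)$. The local description gives $\|\omega_i(y_\nu)\|=O(1)$. As a section of $K_Y+D$, the form $\omega$ has divisor $W+(D-D_0)$, where $W$ is effective and linearly equivalent to $K_Y+D_0$. Since $m_W\le h_W'+O(1)$ outside $W$, where $h_W'=h_{K_Y}+h_{D_0}$ is the height attached to $W$, we obtain
\begin{align*}
-\log\|\omega(y_\nu)\|
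&\le h_{K_Y}(y_\nu)+h_{D_0}(y_\nu)+m_{D-D_0}(y_\nu)+O(1)\\
&\le(2n+o(1))\log H_\nu
\end{align*}
from \eqref{eq:vojta} and \eqref{eq:D0}. By \eqref{eq:dlog}, $v(\delta_ig/g)\ge-2n$.

\emph{Proof of (A4).} If $v(g)>0$, then $g_\nu\to0$, so some $q_j$ is nonzero. One coefficient of $dg/g$ thus stays away from zero. By the first identity in \eqref{eq:dlog}, so does one of the quotients $\delta_ig/g$. For that $i$ we have $v(\delta_ig/g)\le0$.
\end{proof}

\subsection{Gaps between roots}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $C=C_0+1$, with $C_0$ as in Proposition~\ref{prop:mult}. If the bound fails in degree $d$, there is a sequence of $s$-nomials $P_\nu$ and of roots $x_{k,\nu}$ such that
\[
0<|G(x_{1,\nu},\dots,x_{r,\nu})|\,(H_\nu\kappa_\nu)^C\longrightarrow0,
\qquad \kappa_\nu=\max_k\kappa(x_{k,\nu}).
\]
Dividing $P_\nu$ by its content lowers $H_\nu$ and leaves $\kappa_\nu$ unchanged, so we may take the $P_\nu$ primitive. Passing to a subsequence, we may assume that they are pairwise non-proportional, that they have the same set of exponents, and that the multiplicity $\mu_k$ of $x_{k,\nu}$ does not depend on $\nu$.

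Apply Proposition~\ref{prop:vojta} to their nonzero coefficients. After division by one coefficient, the $P_\nu$ define an $s$-nomial $P\in F[X]$. The class $x_k$ of $(x_{k,\nu})$ lies in $L$ and is a simple root of $P_k=\vartheta^{\mu_k-1}P$, whose coefficients satisfy $h\le1$. Moreover
\[
\Delta=1+\lim\frac{\log\kappa_\nu}{\log H_\nu}.
\]
Thus $G(x_1,\dots,x_r)\ne0$ and $v(G(x_1,\dots,x_r))\ge C\Delta$, which contradicts Proposition~\ref{prop:mult}.

If all the $P_\nu$ lie on a fixed curve, then $n=1$, and Vojta's inequality is known in that dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
A nonzero root $x$ of $P$ satisfies $|x|^{\pm1}\le H+1$. So each term of $P_x(x)$ has absolute value $\gg H^{-d}$ and $\ll H^{d+1}$. Let $Q$ be the minimal polynomial of $x$ over $\Z$; its Mahler measure is $\ll H$. The resultant of $Q$ and $\vartheta P_x$ is a nonzero integer, whence
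\[
H^{-2d}\ll|xP_x'(x)|\ll H^{d+1}.
\]
It follows that $\kappa(x)\ll H^{3d+1}$.

For nonzero roots $\alpha$ and $\beta$, apply Theorem~\ref{thm:free} to $(\alpha,\bar\alpha,\beta,\bar\beta)$ with
\[
G=X_1X_2-X_3X_4,\qquad G=X_1+X_2-X_3-X_4,\qquad G=X_1-X_2-X_3+X_4.
\]
These give the bounds for absolute values (after division by $|\alpha|+|\beta|\ll H$), real parts and imaginary parts. If $\beta=0$, use $|\alpha|\ge1/(H+1)$ and $G=X_1\pm X_2$ instead.
\end{proof}

\subsection{Positive characteristic}\label{sec:charp}

The argument of \cite{BDFPS} bounds $|x_1x_2-x_3x_4|$ for arbitrary roots by means of symmetric functions, and it works equally well over $\F_p[T]$, with $|f|=p^{\deg f}$. In that setting the cubic growth of the exponent is optimal.

\begin{proposition}\label{prop:charp}
Let $p$ be a prime and let $d$ be large enough. There are $16$-nomials in $\F_p[T][X]$, of degree at most $d$ and of arbitrarily large height $H$, with roots $x_1,\dots,x_4\in\F_p((1/T))$ such that
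\[
0<|x_1x_2-x_3x_4|\le H^{-d^3/(6144\,p)}.
\]
\end{proposition}

\begin{proof}
Choose distinct primes $n_1,\dots,n_4\ne p$ in $[d/8,d/4]$, with product $q$, and a power $p^e$ in $(q/p,q]$. There are integers $b_i$ with $\sum b_i/n_i=p^e/q$. We may take $0\le b_i<n_i$ for $i\le3$, and then $\sum|b_i|\le3d/2$.

For $M\ge1$, put $y=1+T^{-M}$. Its powers with exponents in $\Z_p$ are well defined. Let $x_i=y^{b_i/n_i}$ for $i=1,2$ and $x_i=y^{-b_i/n_i}$ for $i=3,4$. Each $x_i$ is a root of a binomial of degree $n_i$ and height $p^{M|b_i|}$. The product of the four binomials has height $H\le p^{3Md/2}$, which tends to infinity with $M$. Finally,
\[
\frac{x_1x_2}{x_3x_4}=y^{p^e/q}=\bigl(1+T^{-Mp^e}\bigr)^{1/q}.
\]
So $|x_1x_2-x_3x_4|=p^{-Mp^e}$, and $p^e>d^4/(4096\,p)$.
\end{proof}

These polynomials form a family with the single parameter $T^M$. Thus even the unconditional part of Theorem~\ref{thm:free} depends on the characteristic being zero.

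\section{Exact exponents for trinomials}\label{sec:tri}

We keep the notation of Theorem~\ref{thm:tri} and put $g=\gcd(m,d)$. The proof uses the angle function introduced by Bohl \cite{Bohl} to count the roots of a trinomial in a disc; see \cite{TdW} for a modern account. The absolute values of the roots are read off from this function, and we bound their gaps by estimating its derivative.

\subsection{Bohl's angle}

For $t>0$, consider the triangle with sides
\[
A=|a|t^d,\qquad B=|b|t^m,\qquad C=|c|,
\]
and let $\theta_A,\theta_B,\theta_C$ be the opposite angles. When one side is at least the sum of the other two, give it the angle $\pi$ and give the others the angle 0. The function
\begin{equation}\label{eq:Omega}
\Omega(t)=d\,\theta_A+m\,\theta_B=m\pi+\ell\,\theta_A-m\,\theta_C
\end{equation}
is continuous. It equals $0$ on the interval where $C\ge A+B$ and $d\pi$ on the interval where $A\ge B+C$. It equals $m\pi$ on the closed interval $I$, possibly empty, where $B\ge A+C$.

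When the triangle exists (possibly flat), let $w=w(t)$ be the point with
\[
\Im w\ge0,\qquad |w|=B/C,\qquad |1-w|=A/C.
\]
Then $\arg w=\theta_A$ and $\arg(1-w)=-\theta_B$. The function $d\log w-m\log(1-w)$ has imaginary part $\Omega$, and its real part does not depend on $t$. Differentiating it where the triangle is not flat gives
\[
\frac{d-\ell w}{1-w}\,\frac{\mathrm dw}w=i\,\mathrm d\Omega.
\]
Since $\Re(\mathrm dw/w)=m\,\mathrm dt/t$, we obtain
\begin{equation}\label{eq:deriv}
\frac{\mathrm dt}{\mathrm d\Omega}=\frac{t\,\Im w}{|d-\ell w|^2}.
\end{equation}
In particular, $\Omega$ is strictly increasing outside the three intervals above.

Put $d'=d/g$, $m'=m/g$ and $\rho=(-b/c)^{d'}(-a/c)^{-m'}\in\Q$. We claim that \emph{$t$ is the absolute value of a root of $P$ if and only if the triangle exists and}
\begin{equation}\label{eq:quant}
\Omega(t)/g\equiv\arg\rho\pmod{2\pi}.
\end{equation}
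Indeed, let $x$ be a root with $|x|=t$. Replacing $x$ by $\bar x$ if necessary, we have $w=-bx^m/c$ and $1-w=-ax^d/c$. Hence $w^{d'}=\rho(1-w)^{m'}$, which gives \eqref{eq:quant}. Conversely, \eqref{eq:quant} implies this equation, whose two sides always have the same absolute value. As $d'$ and $m'$ are coprime, there is then a number $y$ with $y^{m'}=-cw/b$ and $y^{d'}=-c(1-w)/a$. Any $g$-th root of $y$ is a root of $P$ of absolute value $t$.

\subsection{Lower bounds}

Let $r<r'$ be absolute values of roots. By \eqref{eq:quant}, $\Omega(r)$ and $\Omega(r')$ are multiples of $g\pi$. Either they differ by at least $2g\pi$, or they are equal. In the latter case $I=[r,r']$ and their common value is $m\pi$.

\paragraph{Different angles.} Choose an interval $[jg\pi,(j+1)g\pi]\subset[\Omega(r),\Omega(r')]$, with $j$ an integer, and let $J$ be its middle third. The points of $J$ are at distance at least $\pi/3$ from $0$, $m\pi$ and $d\pi$.

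Let $t\in\Omega^{-1}(J)$. Write $\mu_1\le\mu_2\le\mu_3$ for the sides and $\theta_1\le\theta_2\le\theta_3$ for the angles. By \eqref{eq:Omega}, $\Omega(t)$ is within $d(\theta_1+\theta_2)$ of one of $0,m\pi,d\pi$. So $\pi/(6d)\le\theta_2\le\pi/2$, and $\sin\theta_2\ge1/(3d)$. Next, $C^2\,\Im w=\mu_1\mu_3\sin\theta_2$, both sides being twice the area of the triangle, and $C|d-\ell w|\le2d\mu_3$. Since $J$ has length greater than 1, integrating \eqref{eq:deriv} gives
\begin{equation}\label{eq:gap}
r'-r\ge\frac1{12d^3}\,\min_{t\in\Omega^{-1}(J)}\frac{t\mu_1}{\mu_3}.
\end{equation}

If $\mu_1\ge\mu_3/(3d)$, then $A\ge C/(3d)$. Hence $t\ge(3dH)^{-1/d}\ge H^{-1/d}/3$, and
\[
t\mu_1/\mu_3\ge H^{-1}/(9d).
\]

Suppose now that $\mu_1<\mu_3/(3d)$. Then $\mu_2/\mu_3>1-1/(3d)\ge5/6$, so that $(\mu_2/\mu_3)^{d+1}\ge1/2$. According to which side is the smallest, we use one of the identities
\begin{align*}
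tA/C&=|a|\,|b|^{-(d+1)/m}\,|c|^{(d+1)/m-1}\,(B/C)^{(d+1)/m},\\
tB/C&=|a|^{-(m+1)/d}\,|b|\,|c|^{-(\ell-1)/d}\,(A/C)^{(m+1)/d},\\
tC/B&=|a|^{(m-1)/\ell}\,|b|^{-(d-1)/\ell}\,|c|\,(B/A)^{(m-1)/\ell}.
\end{align*}
They give
\begin{equation}\label{eq:cases}
\frac{t\mu_1}{\mu_3}\ge\frac5{12}
\begin{cases}
H^{-(d+1)/m}&\text{if }\mu_1=A,\\
H^{-1}&\text{if }\mu_1=B,\\
H^{-(d-1)/\ell}&\text{if }\mu_1=C.
\end{cases}
\end{equation}

The first case of \eqref{eq:cases} does not occur when $J$ lies above $m\pi$. Indeed, \eqref{eq:Omega} then gives $\theta_A\ge\pi/(3d)$, and if $\mu_1=A$ the law of sines yields $\mu_1/\mu_3\ge\sin\theta_A\ge2/(3d)$. In the same way, the third case does not occur when $J$ lies below $m\pi$.

We now choose $J$, using the fact that $\Omega(r')-\Omega(r)\ge2g\pi$. If $m\mid d$, then $m=g$ and we can take $J$ above $m\pi$. If $\ell\mid d$, then $m=d-g$ and we can take $J$ below $m\pi$. Both divisibilities hold only when $\ell=m$, and then all exponents in \eqref{eq:cases} are at most 3. In every case $E\ge1$, and \eqref{eq:gap} gives
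\[
r'-r\ge H^{-E}/(108\,d^4).
\]

\paragraph{Equal angles.} Here $\log r$ and $\log r'$ are the two zeros of the convex function
\[
\varphi(u)=\log\bigl(|a|e^{\ell u}+|c|e^{-mu}\bigr)-\log|b|,
\]
which satisfies $\varphi''\le d^2/4$. Its minimum equals $-\Lambda/d$, so $\Lambda>0$. It is attained at the point $u_0$ with
\[
e^{u_0}=\Bigl(\frac{m|c|}{\ell|a|}\Bigr)^{1/d}\ge\tfrac12H^{-1/d}.
\]
Taylor's formula gives $\Lambda/d\le d^2(\log r'-u_0)^2/8$. Hence
\[
r'-r\ge e^{u_0}(\log r'-u_0)\ge H^{-1/d}\sqrt{\Lambda/d^3}.
\]
This proves part 1 of Theorem~\ref{thm:tri}. The linear form $\Lambda$ is the one that governs the separation of real roots in \cite{Koiran}.

\paragraph{The largest absolute values.} Suppose that $\ell\nmid d$, so that $\ell\ge2g$, and let $r'$ be the largest absolute value of a root. One of the values $d\pi$ and $(d-g)\pi$ of $\Omega$ satisfies \eqref{eq:quant}. Therefore $\Omega(r')\ge(d-g)\pi\ge(m+g)\pi$. The case of equal angles is excluded, and $J$ can be chosen above $m\pi$. Since $(d-1)/\ell\ge1$, part 2 follows from \eqref{eq:gap} and \eqref{eq:cases}.

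\subsection{Optimality and consequences}\label{sec:sharp}

The extremal examples are perturbations of binomials, as in \cite{BDPS}. That roots of trinomials can have very close absolute values is also exploited in \cite[\S4]{BLP}.

As $M\to\infty$, the trinomial $X^d+MX^m-1$ has a root asymptotic to $\zeta M^{-1/m}$ for each $\zeta$ with $\zeta^m=1$. From $Mx^m=1-x^d$ we get
\[
|x|=M^{-1/m}-\frac{\Re(\zeta^d)+o(1)}m\,M^{-(d+1)/m}.
\]
If $m\nmid d$, the choices $\zeta=1$ and $\zeta=e^{2i\pi/m}$ give a nonzero gap of order $M^{-(d+1)/m}$.

Similarly, the $\ell$ largest roots of $X^d-MX^m-1$ are asymptotic to $\zeta M^{1/\ell}$ with $\zeta^\ell=1$, and they satisfy
\[
|x|=M^{1/\ell}+\frac{\Re(\zeta^m)+o(1)}\ell\,M^{-(d-1)/\ell}.
\]
If $\ell\nmid d$, these absolute values are not all equal, and they all lie within $O(M^{-(d-1)/\ell})$ of one another. This completes the proof of Theorem~\ref{thm:tri}.

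\begin{proof}[Proof of Corollary~\ref{cor}]
As $d$ is odd, $\ell\ne m$ and $E\le(d+1)/2$, with equality for $m=2$. The number $e^\Lambda$ is rational, with numerator at most $(dH)^d$. So $\Lambda>0$ implies $\Lambda\ge1-e^{-\Lambda}\ge(dH)^{-d}$. The second term in Theorem~\ref{thm:tri} is therefore $\gg H^{-d/2-1/d}$, and $d/2+1/d<(d+1)/2$.
\end{proof}

\paragraph{Koiran's bound.} No bound of the form $\exp(-(\log dH)^{O(1)})$ can hold for the absolute separation, even at fixed height. For odd $d\ge3$, the trinomial $X^d+4X^2-1$ has roots $\alpha\in(0,1/2)$ and $-\beta\in(-3/5,-1/2)$. They satisfy $4(\beta^2-\alpha^2)=\alpha^d+\beta^d$, so that
\[
0<\beta-\alpha<(3/5)^d.
\]
In the other direction, the theorem of Baker and W\"ustholz \cite{BW}, applied to two logarithms of rational numbers of height at most $dH$, gives $\log|\Lambda|\ge-c_1\log^2(dH)\log d$ when $\Lambda\ne0$. Hence
\[
-\log\abssep(P)\le E\log H+c_2\log^2(dH)\log d,
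\]
with absolute constants $c_1,c_2$. A bound like Koiran's thus holds whenever $E$ is bounded by a power of $\log d$. This covers, for example, all trinomials with $m=1$ or $\ell=1$, and all those with $\min(m,\ell)\ge d/\log d$.

\section{Conclusion}

For a bounded number of terms, the exponent of the absolute separation grows linearly with the degree. This is proved for trinomials and along curves, and it follows from Vojta's conjecture in general. It supports the expectation of \cite{BDFPS} that the cubic bound is far from the truth over $\Z$. Proposition~\ref{prop:charp} shows that a subcubic bound cannot come from an argument that is valid in every characteristic and for arbitrary quadruples of roots.

The constant $C(s)$ is obtained by compactness, and the proof gives no control on its growth. A bound independent of $s$ would settle the order of growth for all polynomials under Vojta's conjecture. For trinomials of even degree, the exact exponent depends on how small the linear form $\Lambda$ can be. For four terms, an unconditional linear bound remains open.

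\end{document}
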